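\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Span}{\operatorname{Span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Rohlin and Donaldson invariants of homology $4$--tori]
{Rohlin and Donaldson invariants of homology $4$--tori: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

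\begin{abstract}
Ruberman and Saveliev proved that two invariants of a $\Z[\Z]$--homology
$4$--torus, a sum of Rohlin invariants and a degree zero Donaldson invariant,
both reduce modulo $2$ to the quadruple cup product. The hard part of their
argument is an equivariant transversality theorem for the instanton moduli
space. We give a proof which needs no such theorem. The Donaldson invariant
is expressed as the degree of an equivariant map between finite dimensional
manifolds, and the congruence follows from an elementary divisibility
property of these degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a \emph{homology $4$--torus}, by which we always mean a closed
smooth spin $4$--manifold with $H_*(X;\Z)\cong H_*(T^4;\Z)$, and write
$G=H^1(X;\Z_2)\cong(\Z_2)^4$. The cup product of the four elements of a basis
of $G$, evaluated on $[X]$, is the \emph{determinant} $\det X\in\{0,1\}$. One
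calls $X$ a \emph{$\Z[\Z]$--homology $4$--torus} if, for some primitive
$\alpha\in H^1(X;\Z)$, the associated infinite cyclic cover $\tilde X_\alpha$
has the integral homology of $T^3$.

Ruberman and Saveliev \cite{RS3} defined two invariants of such a manifold.
The invariant $\bar\rho(X,\alpha)$ adds up eight Rohlin invariants of a
hypersurface dual to $\alpha$. The invariant $\bar\lambda(X,P)$ is a quarter
of the algebraic number of projectively flat connections on an admissible
$U(2)$--bundle $P$. The definitions are recalled in Sections \ref{S:rohlin}
and \ref{S:donaldson}. The purpose of this paper is to give a simpler proof
of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{RS3}}]\label{T:main}
Let $X$ be a $\Z[\Z]$--homology $4$--torus, $\alpha\in H^1(X;\Z)$ any
primitive class with $H_*(\tilde X_\alpha;\Z)\cong H_*(T^3;\Z)$, and $P$ any
admissible $U(2)$--bundle over $X$. Then
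\[
\bar\rho(X,\alpha)\equiv\bar\lambda(X,P)\equiv\det X\pmod 2.
\]
\end{theorem}

We keep the counting scheme of \cite{RS1,RS3}. The group $G$ acts on the
moduli space with orbits of four, eight and sixteen points. The number of
four--orbits is $\det X$, and the other orbits ought to contribute a multiple
of eight to the count. The difficulty is that these other orbits may be
degenerate. In \cite[Sections 7 and 8]{RS3} they are made non--degenerate by
three successive $G$--equivariant perturbations: tangent to the stratum of
eight--orbits, normal to it, and finally at the sixteen--orbits. This takes
two kinds of perturbations and an analysis of holonomy on a $16$--fold cover
of $X$. The extension of the three--dimensional theorem of \cite{RS1} by
Scaduto and Stoffregen \cite{SS} also rests on equivariant transversality.

Our proof constructs no equivariant perturbation of the anti-self-duality
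equation. An ordinary holonomy perturbation is carried by each element of $G$
to plus or minus itself. Hence the space $V$ of perturbations used to
\emph{define} $\bar\lambda(X,P)$ is already a representation of $G$, and the
moduli space parametrized by $V$ is a finite dimensional $G$--manifold. The
number $4\bar\lambda(X,P)$ is the degree of its projection to $V$
(Proposition \ref{P:degree}). What remains is a fact of differential
topology: such a degree is divisible by eight when all stabilizers have order
at most two (Proposition \ref{P:eight}). To prove it, we cut the manifold
into pieces, each acted upon freely by some subgroup of order eight.

The other steps are also short, and are proved in full. The four--orbits are
treated without projective representations or Gysin sequences, and the Rohlin
invariants without a duality theory for periodic ends. No result of
\cite{RS3} is assumed. From gauge theory we quote only the foundations
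on which the definition of $\bar\lambda(X,P)$ rests; they are listed in
Section \ref{S:def}.

Two ideas in the proof have precedents elsewhere. Divisibility by the size of
the smallest orbit, for actions of elementary abelian groups, goes back to
Browder \cite{Browder} and Gottlieb \cite{Gottlieb}, and Proposition
\ref{P:eight} is an elementary statement of this kind. An invariant family of
perturbations takes the place of a single invariant perturbation in
Baraglia's calculation of mod $2$ Seiberg--Witten invariants \cite{Baraglia}.

\section{Algebraic topology of homology tori}\label{S:algtop}

This section contains the two facts about $X$ which control the four--orbits.
We call $X$ \emph{odd} or \emph{even} according as $\det X$ is $1$ or $0$.
Every $a\in G$ has an integral lift, so $a^2=0$. Thus the quadruple product
on $G$ is alternating, and a product $ab$ of independent classes depends only
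on the plane they span.

\begin{lemma}\label{L:planes}
Let $w\in H^2(X;\Z_2)$ be a non-zero class having an integral lift whose
square is divisible by $4$. If $X$ is even, assume also that $w\xi\ne0$ for
some $\xi\in G$. Then the number of planes $\Span\{a,b\}\subset G$ with
$ab=w$ equals $\det X$.
\end{lemma}

\begin{proof}
Let $X$ be even. If $w=ab$ then $ab\xi\neq0$, and Poincar\'e duality gives
$\eta\in G$ with $ab\xi\eta\ne0$, a contradiction.

Let $X$ be odd, and choose a basis $a_1,\dots,a_4$ of $H^1(X;\Z)$, so that
$d=a_1a_2a_3a_4[X]$ is odd. The intersection matrix of the six classes
$a_ia_j$, $i<j$, is invertible modulo $2$, hence the cup product
$\Lambda^2G\to H^2(X;\Z_2)$ is an isomorphism. Lift $w$ to
$c=\sum_{i<j}n_{ij}a_ia_j$. Modulo $4$, the number
\[
c^2[X]=2d\,(n_{12}n_{34}-n_{13}n_{24}+n_{14}n_{23})
\]
does not depend on the lift, so the Pfaffian in parentheses is even.
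Therefore $w$, viewed in $\Lambda^2G$, has rank two. It is then of the form
$a\wedge b$ for exactly one plane $\Span\{a,b\}$.
\end{proof}

For $\chi\in G$, let $L_\chi$ be the corresponding flat real line bundle, and
$\chi(\gamma)=\pm1$ its holonomy around a loop $\gamma$. The next proof uses
the familiar interpretation of twisted cocycles as affine actions.

\begin{lemma}\label{L:twisted}
If $X$ is odd and $\chi\ne0$ then $H^1(X;L_\chi)=0$.
\end{lemma}

\begin{proof}
Otherwise there is a $\chi$--twisted cocycle $\varphi:\pi_1X\to\Z$ which is
not a coboundary over $\R$. The maps
$t\mapsto\chi(\gamma)\,t+\varphi(\gamma)$ then define an action of $\pi_1X$
on $\R$ without a fixed point. Its image is a discrete group of isometries
which contains a reflection and has more than two elements, so it is the
infinite dihedral group $\Z_2*\Z_2$. The two standard generators of
$H^1(\Z_2*\Z_2;\Z_2)=H^1(\R P^\infty\vee\R P^\infty;\Z_2)$ have zero product.
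They pull back to independent classes $a,b\in G$ with $ab=0$. Extending $a,b$
to a basis of $G$, we get $\det X=0$.
\end{proof}

\section{The Rohlin invariants}\label{S:rohlin}

In this section $\alpha$ is as in Theorem \ref{T:main}, and we prove the half
of the theorem which concerns $\bar\rho$. A closed spin $3$--manifold $(M,s)$
has the Rohlin invariant $\rho(M,s)=\frac18\sign W\in\Q/2\Z$, where $W$ is
any compact spin $4$--manifold bounded by $(M,s)$. Choose a closed oriented
hypersurface $M\subset X$ dual to $\alpha$, a spin structure $s$ on $X$, and
classes $x_1,x_2,x_3$ completing the reduction of $\alpha$ to a basis of $G$.
Restricting spin structures to $M$, one sets
\begin{equation}\label{E:rhobar}
\bar\rho(X,\alpha)=\sum_{x\in\Span\{x_1,x_2,x_3\}}\rho(M,s+x).
\end{equation}
We will evaluate this sum for arbitrary choices, which shows in particular
that it is independent of them.

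\subsection{Periodic-end manifolds}
As in \cite[Section 3]{RS3}, we show that the terms of \eqref{E:rhobar} are
integers by attaching a periodic end to $W$. The unimodularity of the
resulting intersection form can be checked directly.

\begin{lemma}\label{L:integer}
For every spin structure $s$ on $X$, we have $\rho(M,s)\in\Z/2\Z$.
\end{lemma}

\begin{proof}
All homology in this proof is integral. Realize $M$ as a regular fiber of a
map $X\to\R/\Z$ representing $\alpha$, and lift this map to
$\tau:\tilde X_\alpha\to\R$. Put $U_k=\tau^{-1}[k,\infty)$ for $k\in\Z$. Let
$W$ be a compact spin manifold bounded by $(M,s)$, and form the open spin
manifold $Y=W\cup_MU_0$. The Mayer--Vietoris sequences of $\tilde X_\alpha$
and $Y$ show that $U_0$ and $Y$ have finitely generated homology.

The group $H_2(\tilde X_\alpha)$ is generated by cycles in a compact set, and
hence also by cycles in a disjoint translate of that set. So the intersection
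form of $\tilde X_\alpha$ vanishes. By Novikov additivity,
$W\cup\tau^{-1}[0,k]$ has the same signature as $W$. For large $k$ its second
homology maps onto $H_2(Y)$, so the intersection form of $Y$ also has
signature $\sign W$. This form is even. Since even unimodular forms have
signature divisible by $8$, it suffices to show that it is unimodular modulo
its radical.

Since $H_1(\tilde X_\alpha)$ is torsion free, the finite group
$\Tors H_1(U_0)$ dies in $\tilde X_\alpha$, and hence in $U_{-m}$ for some
$m>0$. By translation and the natural isomorphism
$\Tors H^2\cong\Hom(\Tors H_1,\Q/\Z)$, every torsion class in $H^2(U_k)$
restricts to zero on $U_{k+m}$.

Now let $\ell:H_2(Y)\to\Z$ be a homomorphism vanishing on the radical, and
represent it by $y\in H^2(Y)$. Some non-zero multiple of $\ell$ is
intersection with a compact cycle. Therefore $y$ restricts to a torsion class
on $U_k$ for large $k$, and to zero on $U_{k+m}$. Thus $y$ comes from
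compactly supported cohomology, and by Poincar\'e duality $\ell$ is itself
intersection with a compact cycle. This proves unimodularity.
\end{proof}

\subsection{Rohlin invariants and the cup product}
The following formula is due to Turaev \cite{Turaev}, extending work of
Kaplan \cite{Kaplan}. We include a proof, by a standard bordism argument. For
$x\in H^1(T^3;\Z_2)=(\Z_2)^3$, let $|x|$ be the number of non-zero
coordinates.

\begin{lemma}\label{L:turaev}
For every closed spin $3$--manifold $(M,s)$ and every map $g:M\to T^3$,
\[
\sum_{x\in H^1(T^3;\Z_2)}(-1)^{|x|}\,\rho(M,s+g^*x)=\deg g
\quad\text{in }\ \Q/2\Z.
\]
\end{lemma}

\begin{proof}
If $M$ bounds a spin manifold $W$ over which $g$ extends, all eight Rohlin
invariants equal $\frac18\sign W$, and both sides vanish. So both sides are
homomorphisms on $\Omega_3^{\rm Spin}(T^3)$. Iterating the splitting
$\Omega^{\rm Spin}_k(B\times S^1)\cong
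\Omega^{\rm Spin}_k(B)\oplus\Omega^{\rm Spin}_{k-1}(B)$, we see that this
group is generated by the identity of $T^3$ and by maps into proper
coordinate subtori. For the latter, $\deg g=0$, and the terms on the left
cancel in pairs because some coordinate class pulls back to zero. For the
identity, both sides equal $1$. Indeed, seven spin structures on $T^3$ bound
$T^2\times D^2$, and the eighth bounds the complement of a fiber in the
rational elliptic surface, which has signature $-8$
\cite[Chapter V]{Kirby}.
\end{proof}

\begin{corollary}\label{C:rho}
$\bar\rho(X,\alpha)\equiv\det X\pmod2$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{L:turaev} to the map $g:M\to T^3$ given by integral lifts of
$x_1,x_2,x_3$. The signs can be dropped by Lemma \ref{L:integer}, so modulo
$2$ we obtain
$\bar\rho(X,\alpha)=\deg g=x_1x_2x_3[M]=\alpha x_1x_2x_3[X]=\det X$.
\end{proof}

\section{The Donaldson invariants}\label{S:donaldson}

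We recall the definition of $\bar\lambda(X,P)$, and then read it as the
degree of an equivariant map. From now on $X$ may be any homology $4$--torus.
Its intersection form is even and unimodular of rank six, so the signature is
zero and $b_2^+(X)=3$.

\subsection{Admissible bundles}\label{S:adm}
Let $P$ be a $U(2)$--bundle over $X$, let $E$ be its rank two vector bundle,
and let $\ad E$ be the $SO(3)$ vector bundle of trace-free skew-Hermitian
endomorphisms of $E$. Put $w=w_2(\ad E)$. The bundle $P$ is \emph{admissible}
if $p_1(\ad E)=0$, $w\ne0$, and, when $X$ is even, $w\xi\ne0$ for some
$\xi\in G$. We assume this throughout. Since $c_1(E)$ lifts $w$ and
$c_1(E)^2=4c_2(E)$, Lemma \ref{L:planes} applies to $w$.

Fix a metric on $X$ and a connection on $\det E$. Let $\B$ be the space of
$L^2_l$ connections on $E$ with this determinant, $l\ge3$, modulo gauge
transformations of determinant one, and let $\B^*$ be its irreducible part.
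Such connections $A$ correspond bijectively to connections $\bar A$ on
$\ad E$. The self--dual curvature $F^+(\bar A)$ is a section of the bundle
$\E$ over $\B$ with fiber the $L^2_{l-1}$ completion of
$\Omega^2_+(X;\ad E)$. Its zero set is the moduli space $\M$. As
$p_1(\ad E)=0$, the Chern--Weil formula shows that $[A]\in\M$ exactly when
$\bar A$ is flat; in particular, $\M$ is compact.

The holonomy of a flat $\bar A$ cannot lie in a copy of $SO(2)$. If it did,
$w$ would be the reduction of the Euler class of a flat oriented plane
bundle, which is torsion and hence zero. Therefore $\M\subset\B^*$. Over
$\B^*$, the section $F^+$ is Fredholm of index
$-2p_1(\ad E)-3(1-b_1+b_2^+)=0$. At $[A]\in\M$ its derivative has kernel
$H^1(X;\ad A)$, the cohomology with coefficients in the flat bundle
$(\ad E,\bar A)$, and its cokernel is denoted by $H^2_+(X;\ad A)$.

The group $G$ acts on $\B$ by $\chi[A]=[A\otimes L_\chi]$. Here
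$E\otimes L_\chi$, which has the same determinant bundle and the same $c_2$
as $E$, is identified with $E$ by any isomorphism inducing the identity on
determinants. The canonical equality $\ad(E\otimes L_\chi)=\ad E$ lifts the
action to $\E$ and makes $F^+$ equivariant. Two points $[A]$ and $[A']$ lie
in one orbit if and only if $\bar A\cong\bar A'$. Indeed, the local
determinant one lifts of an isomorphism $\bar A\cong\bar A'$ are unique up to
sign, so they glue to an isomorphism $A\otimes L_\chi\cong A'$ for some
$\chi$.

\subsection{Definition of the invariants}\label{S:def}
Take an embedding $\psi:S^1\times D^3\to X$ and a self--dual $2$--form $\nu$
supported in the interior of its image. At the point $\psi(t,z)$, consider
the holonomy of $A$ around $\psi(S^1\times\{z\})$. Its determinant is
independent of $A$ and $t$. Dividing by a fixed smooth square root of this
function of $z$ gives a special unitary endomorphism of $E$, whose
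trace-free part we call $h_\psi(A)$. The section
$\sigma(A)=\nu\otimes h_\psi(A)$ of $\E$ is a \emph{holonomy perturbation}.
Given holonomy perturbations $\sigma_1,\dots,\sigma_n$ and $\ep\in V=\R^n$,
put
\[
\Psi(A,\ep)=F^+(\bar A)+\sum_{k=1}^n\ep_k\,\sigma_k(A),\qquad
\M_\ep=\{\,[A]\in\B:\Psi(A,\ep)=0\,\}.
\]
We use the following standard facts, for which we refer to Donaldson
\cite[Sections 2 and 3]{Donaldson} and Kronheimer
\cite[Section 3]{Kronheimer}.

\begin{enumerate}
\item[(A1)] The $\sigma_k$ are smooth sections with compact derivatives. They
can be chosen so that the forms $\sigma_k(A)$ span $H^2_+(X;\ad A)$ for all
$[A]\in\M$. (This is \cite[Lemma 2.5]{Donaldson} combined with the
compactness of $\M$.)
\item[(A2)] If $\ep^{(i)}\to0$ and $[A_i]\in\M_{\ep^{(i)}}$, then a
subsequence of $[A_i]$ converges in $\B$ to a point of $\M$. (This is
Uhlenbeck compactness. There is no bubbling: the $\sigma_k(A)$ are uniformly
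bounded and $p_1=0$, so the energy of $\bar A_i$ tends to zero.)
\item[(A3)] A homology orientation of $X$ orients the determinant line bundle
of the operators $d_{\bar A}^*\oplus d_{\bar A}^+$ over $\B^*$, and $G$
preserves this orientation. (See \cite[Corollary 3.27]{Donaldson}, and also
\cite[Proposition 2.10 and Theorem 4.6]{JTU}.)
\end{enumerate}

Fix $\sigma_1,\dots,\sigma_n$ as in (A1). At a zero of $\Psi$ in
$\B^*\times V$, let $D$ be the derivative of $\Psi$ in the direction of
$\B^*$. It is a compact perturbation of $d^+_{\bar A}$ restricted to
$\ker d^*_{\bar A}$, so it has index zero, and (A3) orients its determinant
line $\det D$. The solution is \emph{non--degenerate} if $D$ is invertible,
and the orientation then gives it a sign. For small generic $\ep$, the space
$\M_\ep$ consists of finitely many non--degenerate points, and one defines
\[
\bar\lambda(X,P)=\tfrac14\,\#\M_\ep
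\]
using the signed count. The usual cobordism argument shows that this is
independent of the metric and the perturbation. We will not need this, since
our proof applies to any such choices.

\subsection{The invariant as a degree}\label{S:degree}
Let $f$ be a smooth map from an oriented $n$--manifold to an oriented
$n$--dimensional vector space, with $f^{-1}(0)$ compact. Its \emph{degree}
$\deg f$ is the signed number of preimages, in a fixed relatively compact
neighborhood of $f^{-1}(0)$, of a regular value close enough to $0$. Changing
$f$ on a compact set does not change the degree. If $f^{-1}(0)$ is covered by
finitely many disjoint open sets, then $\deg f$ is the sum of the degrees of
the restrictions of $f$ to these sets.

Let $\gamma_k$ be the core loop of $\sigma_k$, and let $G$ act on $V$ by
\[
\chi\cdot(\ep_1,\dots,\ep_n)=
\bigl(\chi(\gamma_1)\,\ep_1,\dots,\chi(\gamma_n)\,\ep_n\bigr).
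\]
Let $N\subset\B^*\times V$ be the set of zeros of $\Psi$ at which the full
derivative of $\Psi$ is surjective, and $f:N\to V$ the projection.

\begin{proposition}\label{P:degree}
The set $N$ is a $G$--invariant oriented $n$--manifold, and each $\chi\in G$
multiplies its orientation by $\det(\chi|_V)$. The map $f$ is equivariant,
$f^{-1}(0)=\M\times\{0\}$, and
\[
\deg f=4\,\bar\lambda(X,P).
\]
\end{proposition}

\begin{proof}
Tensoring with $L_\chi$ multiplies the holonomy around $\gamma_k$ by
$\chi(\gamma_k)$. Hence
$\sigma_k(A\otimes L_\chi)=\chi(\gamma_k)\,\sigma_k(A)$, as was noted in
\cite[Section 4.4]{RS3}. Since $\chi(\gamma_k)^2=1$, we get
\[
\Psi(A\otimes L_\chi,\ \chi\cdot\ep)=\Psi(A,\ep).
\]
Thus $N$ is invariant and $f$ is equivariant. The set $N$ is open in
$\Psi^{-1}(0)$, it is an $n$--manifold by the implicit function theorem, and
it contains $\M\times\{0\}$ by (A1). The exact sequence
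\[
0\longrightarrow\ker D\longrightarrow TN\xrightarrow{\ df\ }V
\longrightarrow\coker D\longrightarrow0
\]
gives an equivariant isomorphism $\Lambda^nTN\cong\det D\otimes\Lambda^nV$.
This orients $N$, and the statement about the action on the orientation
follows from (A3). The same sequence shows that the regular points of $f$ are
the non--degenerate solutions, with the same signs. Finally, by (A2), a given
relatively compact neighborhood of $\M\times\{0\}$ in $N$ contains all of
$\M_\ep\times\{\ep\}$ once $\ep$ is small. So $\#\M_\ep=\deg f$ for every
small regular value $\ep$.
\end{proof}

\section{The four--orbits}\label{S:four}

We now find the smallest orbits of $G$ in $\M$. Their description by
connections with holonomy $\Z_2\oplus\Z_2$ comes from \cite{RS1,RS3}; see
also \cite[Sections 3 and 4]{SS}.

\begin{lemma}\label{L:stab}
The stabilizer in $G$ of a point $[A]\in\M$ has order at most four. It has
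order four if and only if $(\ad E,\bar A)\cong L_a\oplus L_b\oplus L_{a+b}$
for some $a,b\in G$.
\end{lemma}

\begin{proof}
Fix a base point. A class $\chi$ fixes $[A]$ if and only if some $u\in SU(2)$
satisfies
\begin{equation}\label{E:u}
u\,\hol_A(\gamma)\,u^{-1}=\chi(\gamma)\,\hol_A(\gamma)
\end{equation}
for all based loops $\gamma$. Such a $u$ projects into the centralizer
$\Gamma\subset SO(3)$ of the holonomy group of $\bar A$. Conversely, if $u$
projects into $\Gamma$, its commutators with the $\hol_A(\gamma)$ are scalars
of determinant one, so \eqref{E:u} defines a class $\chi\in G$. This gives a
homomorphism from $\Gamma$ onto the stabilizer, and it is injective because
$A$ is irreducible.

Thus $\Gamma$ consists of commuting involutions. In a suitable basis it lies
in the diagonal subgroup $\Delta\cong\Z_2\oplus\Z_2$ of $SO(3)$. Since
$\Delta$ is its own centralizer, $\Gamma$ has order four exactly when the
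holonomy of $\bar A$ lies in a conjugate of $\Delta$.
\end{proof}

\begin{proposition}\label{P:four}
The number of four--orbits in $\M$ is $\det X$, and every point of a
four--orbit is non--degenerate.
\end{proposition}

\begin{proof}
The flat bundle $L_a\oplus L_b\oplus L_{a+b}$ has $p_1=0$ and
$w_2=ab+(a+b)^2=ab$. By the Dold--Whitney theorem \cite{DW}, $SO(3)$--bundles
over $X$ are classified by $p_1$ and $w_2$, so this bundle is isomorphic to
$\ad E$ if and only if $ab=w$. In that case $a$ and $b$ are independent,
because $w\neq0$. Two such flat bundles are isomorphic, as flat bundles,
exactly when they have the same three summands. By Lemma \ref{L:stab} and the
last paragraph of Section \ref{S:adm}, the four--orbits therefore correspond
to the planes $\Span\{a,b\}$ with $ab=w$. Lemma \ref{L:planes} says that
there are $\det X$ of them.

If a four--orbit exists then $X$ is odd, and at each of its points
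\[
\ker D=H^1(X;L_a)\oplus H^1(X;L_b)\oplus H^1(X;L_{a+b})=0
\]
by Lemma \ref{L:twisted}. Since $D$ has index zero, it is invertible.
\end{proof}

\section{The eight-- and sixteen--orbits}\label{S:eight}

The remaining orbits are dealt with all at once by the following statement,
in which gauge theory plays no role.

\begin{proposition}\label{P:eight}
Let $G=(\Z_2)^4$ act smoothly on an oriented $n$--manifold $N$ and linearly
on an oriented $n$--dimensional vector space $V$, each $\chi\in G$
multiplying the orientation of $N$ by $\det(\chi|_V)$. Let $f:N\to V$ be a
smooth equivariant map with $f^{-1}(0)$ compact. If all stabilizers of points
of $N$ have order at most two, then $\deg f$ is divisible by $8$.
\end{proposition}

\begin{proof}
Let $K\subset G$ be a subgroup and $N^0\subset N$ the open set on which it
acts freely. The $K$--equivariant maps $N^0\to V$ are the sections of the
vector bundle $N^0\times_KV\to N^0/K$. The ordinary transversality theorem
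for sections therefore gives the following.
\begin{enumerate}
\item[$(*)$] If $\Sigma\subset N^0$ is a $K$--invariant submanifold which is
closed as a subset of $N$, then $f$ can be changed $K$--equivariantly on a
compact set so that $0$ is a regular value of $f|_\Sigma$.
\end{enumerate}

First suppose that a subgroup $K$ of order eight acts freely on all of $N$,
and apply $(*)$ with $\Sigma=N$. The zeros of $f$ then form finitely many
free $K$--orbits. The hypothesis on orientations makes the sign constant on
each orbit, so $8$ divides $\deg f$.

In general, let $\chi_1,\dots,\chi_{15}$ be the non-zero elements of $G$, and
$N_j$ the fixed point set of $\chi_j$. The sets $N_j$ are closed and
$G$--invariant, and they are pairwise disjoint by the hypothesis on
stabilizers. Choose a smooth function $h:N\to\R$ equal to $j$ on $N_j$ for
each $j$, and average it to make it $G$--invariant. Choose regular values
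$c_j\in(j,j+1)$ of $h$ for $1\le j\le14$, and put $c_0=-\infty$ and
$c_{15}=\infty$. The hypersurface $\Sigma=h^{-1}\{c_1,\dots,c_{14}\}$ misses
all the $N_j$, so we may apply $(*)$ to it with $K=G$. Since $\dim\Sigma<n$,
the modified map $f$ has no zeros on $\Sigma$. Hence
\[
\deg f=\sum_{j=1}^{15}\deg\,(f|_{W_j}),\qquad W_j=h^{-1}(c_{j-1},c_j).
\]
On the invariant open set $W_j$, no non-zero element of $G$ other than
$\chi_j$ has a fixed point. Thus a complement of $\{0,\chi_j\}$ in $G$ is a
subgroup of order eight acting freely on $W_j$. By the first case, every term
of the sum is divisible by $8$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

Let $f:N\to V$ be the map of Proposition \ref{P:degree}, and let
$O\subset f^{-1}(0)=\M\times\{0\}$ be the union of the four--orbits. By
Proposition \ref{P:four}, the set $O$ is empty if $\det X=0$, and is a single
orbit of regular points of $f$ if $\det X=1$. The four points of such an
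orbit have the same sign, by (A3). So $O$ contributes $\pm4\det X$ to
$\deg f$.

Let $N'\subset N$ be the invariant open set of points whose stabilizer has
order at most two. By Lemma \ref{L:stab}, the zero set of $f|_{N'}$ is
$f^{-1}(0)\setminus O$. This set is compact, since the points of $O$ are
isolated in $f^{-1}(0)$. Applying Proposition \ref{P:eight} to $f|_{N'}$, we
find that
\[
4\,\bar\lambda(X,P)=\deg f=\pm4\det X+\deg\,(f|_{N'})\equiv4\det X\pmod 8.
\]
Therefore $\bar\lambda(X,P)$ is an integer congruent to $\det X$ modulo $2$.
Together with Corollary \ref{C:rho}, this proves the theorem.\qed

\end{document}
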